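# Γ-Fredholmness of the Lorentzian Dirac operator by integration by parts in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a globally hyperbolic spin manifold with compact time interval, whose Cauchy hypersurface is a Galois covering of a closed manifold with group $\Gamma$. Damaschke showed that the Dirac operator on $M$ is $\Gamma$-Fredholm under Atiyah–Patodi–Singer boundary conditions. We prove this without Fourier integral or pseudo-differential operators. Comparing two solutions at different times gives an exact formula for the failure of the time evolution to preserve the sign of the spectrum. Two integrations by parts show that this defect is $\Gamma$-compact. We also give a short proof of the accompanying well-posedness theorem, for all real Sobolev orders.

## 1 Introduction

This paper concerns the Dirac equation on globally hyperbolic spacetimes with non-compact Cauchy hypersurface. It gives simpler proofs of the two main results of Damaschke [D1]: well-posedness of the Cauchy problem in finite energy spaces, and $\Gamma$-Fredholmness on Galois coverings. The difficulty lies in the second result. Since the Dirac operator is not elliptic, one has to show that its time evolution mixes positive and negative frequencies only by a $\Gamma$-compact operator.

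For compact hypersurfaces, Fredholmness is due to Bär and Strohmaier [BS1]. They identify the evolution as a Fourier integral operator and compute its principal symbol. A second route uses Feynman parametrices [BS1, BS2]. Damaschke [D1, D2] carries the first route to coverings, which also requires Seeley's theorem on complex powers in that setting; the index is computed in [DV]. The simplest earlier argument we know is that of Shen and Wrochna [SW] for compact hypersurfaces. It replaces Fourier integral operators by an Egorov theorem for pseudo-differential systems. Van den Dungen and Ronge [DR] work without a symbol calculus, but take Fredholmness as a hypothesis and show that it can fail in their abstract setting.

Our setting is a globally hyperbolic spin manifold $M=I\times\Sigma$ of dimension $n+1$, with spinor bundle $\mathcal S(M)$ and Dirac operator $D$. For odd $n$, the chiral parts of $D$ are $D_\pm$. The finite energy spaces are defined in Section 2.

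**Theorem 1.1.** *For all $s\in\mathbb R$ and $t_0\in I$, the maps*
$$\begin{aligned}
\mathrm{res}_{t_0}\oplus D&:FE^s_{sc}(M,D)\to H^s_c(\mathcal S(M)|_{\Sigma_{t_0}})\oplus L^2_{loc,sc}(I,H^s_{loc}),\\
\mathrm{res}_{t_0}&:FE^s_{sc}(M,\ker D)\to H^s_c(\mathcal S(M)|_{\Sigma_{t_0}})
\end{aligned}$$
*are isomorphisms of topological vector spaces.*

For the second result let $I=[t_1,t_2]$, and let $M$ with its metric and spin structure be lifted from $I\times\Sigma/\Gamma$, where $\Sigma\to\Sigma/\Gamma$ is a Galois covering of a closed manifold. Section 5 defines the APS and anti-APS (aAPS) conditions, the evolution operator $Q$ from $t_1$ to $t_2$, and its diagonal spectral entries $Q_{\pm\pm}$.

**Theorem 1.2.** *The operators $D_{\mathrm{(a)APS}}:FE^0_{\Gamma,\mathrm{(a)APS}}(M,D)\to L^2(\mathcal S(M))$ are $\Gamma$-Fredholm, and*
$$\operatorname{ind}_\Gamma D_{\mathrm{APS}}=\operatorname{ind}_\Gamma Q_{--}=-\operatorname{ind}_\Gamma Q_{++}=-\operatorname{ind}_\Gamma D_{\mathrm{aAPS}}.$$
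*For odd $n$ the same holds for $D_\pm$ and the chiral parts of $Q$, and*
$$\operatorname{ind}_\Gamma D_{\mathrm{(a)APS}}=\operatorname{ind}_\Gamma D_{+,\mathrm{(a)APS}}+\operatorname{ind}_\Gamma D_{-,\mathrm{(a)APS}}.$$

Completeness of $\Sigma$ is not needed in Theorem 1.1, and no product structure near $\partial M$ is needed in Theorem 1.2.

The idea is as follows. Write the Dirac equation as $u'=iB(t)u$, continue $B$ constantly outside $I$, and let $U(t)$ be the propagator. Differentiating $\langle v(t),u(t+r)\rangle$ for two solutions leads to
$$Q^*h(B(t_2))Q-h(B(t_1))=\frac1\pi\iint\phi(\tau-t)\,U(t)^*\,\frac{B(\tau)-B(t)}{\tau-t}\,U(\tau)\,d\tau\,dt. \tag{1.1}$$
Here $\phi$ is a cut-off function and $h(\lambda)\to\pm1$ as $\lambda\to\pm\infty$. The difference quotient is not singular on the diagonal, and averaging a solution in time gains a spatial derivative. Hence the right side is $\Gamma$-compact. This replaces all the microlocal analysis in the proofs above.

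We have not found (1.1) or this use of it in the literature. The surrounding ideas are known:

- The normal form of $D$ is due to van den Dungen [vdD]; for general lapse see [SW, IR]. Islam and Ronge [IR] also normalise the lapse at the boundary.
- The reduction to $Q_{--}$ comes from [BS1].
- Building $h(B)$ from the wave group is standard in K-homology [HR], and separating the two times is the point splitting of quantum field theory [Sch].
- Integration by parts against a resolvent is familiar from adiabatic theory [ASY].
- Theorem 1.1 is proved by the classical energy and duality method; compare [BW, D1].

Besides textbook facts on causality, spinors and Sobolev spaces, we quote three results: the smooth Cauchy problem (C) in Section 3, and the facts (G1) and (G2) in Section 5. All three are also taken from the literature in [D1].

Sections 2 and 3 fix the notation and derive the normal form. Section 4 proves Theorem 1.1. Section 5 introduces coverings, and Section 6 proves Theorem 1.2.

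## 2 Geometric setting and function spaces

A Cauchy temporal function $t$ with range $I$ gives a splitting
$$M=I\times\Sigma,\qquad g=-N^2dt^2+g_t,$$
in which each $\Sigma_t=\{t\}\times\Sigma$ is a spacelike Cauchy hypersurface. For compact $K\subset M$, the set $J(K)=J^+(K)\cup J^-(K)$ is closed, and it meets $I'\times\Sigma$ in a compact set for each compact interval $I'\subset I$. Closed subsets of such sets are called *spatially compact*. It suffices to consider $K\subset\Sigma_{t_0}$. Indeed, every causal curve extends to meet $\Sigma_{t_0}$, so $J(K)\subset J(J(K)\cap\Sigma_{t_0})$.

For compact $K\subset\Sigma$, let $H^s_K$ be the space of $H^s_{loc}$-sections supported in $K$. Its norm $\|\cdot\|_s$ is obtained by embedding a neighbourhood of $K$, with its bundle and metrics, in a closed manifold. The inductive limit over $K$ is $H^s_c$.

For a spatially compact set, consider the maps $I\to H^s_{loc}$ supported in it which are continuous, respectively locally square integrable. They carry the seminorms
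$$\sup_{I'}\|u(t)\|_s,\qquad\text{respectively}\qquad\Big(\int_{I'}\|f(t)\|_s^2\,dt\Big)^{1/2}.$$
The inductive limits are $FE^s_{sc}(M)$ and $L^2_{loc,sc}(I,H^s_{loc})$. We give
$$FE^s_{sc}(M,D)=\{u\in FE^s_{sc}(M):Du\in L^2_{loc,sc}(I,H^s_{loc})\}$$
the graph topology. Its subspace $FE^s_{sc}(M,\ker D)$ is defined by $Du=0$. These spaces do not depend on the smooth identification of the bundles $\mathcal S(M)|_{\Sigma_t}$ used to define them.

## 3 The Dirac equation along the Cauchy hypersurfaces

We use the conventions of [BS1, D1]; see [BGM] for the spin geometry. Let $\mathbf c$ be Clifford multiplication, $\nu=-N^{-1}\partial_t$ and $\beta=\mathbf c(\nu)$, so that $\beta^2=1$. In an orthonormal frame $e_1,\dots,e_n$ of $\Sigma_t$,
$$D=-\beta\nabla_\nu+\sum_j\mathbf c(e_j)\nabla_{e_j}.$$
This operator is formally skew-adjoint for the indefinite form $(\cdot,\cdot)$ on $\mathcal S(M)$. The form $(\beta\,\cdot,\cdot)$ is positive definite and defines the $L^2$-product $\langle\cdot,\cdot\rangle_t$ on $\Sigma_t$, which we take linear in the second entry.

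The hypersurface Dirac operator
$$\mathcal A_t=\sum_j i\beta\,\mathbf c(e_j)\nabla^{\Sigma_t}_{e_j}$$
on $\mathcal S(M)|_{\Sigma_t}$ is elliptic and formally self-adjoint. For even $n$ it is the Riemannian Dirac operator $A_t$. For odd $n$ it is $A_t\oplus(-A_t)$ in the chirality splitting.

**Lemma 3.1.** *The bundles $\mathcal S(M)|_{\Sigma_t}$ can be identified smoothly with one bundle over $\Sigma$ so that $\langle\cdot,\cdot\rangle_t$ is independent of $t$ and*
$$L:=N\beta D=\partial_t-iB(t),\qquad B(t)=N^{1/2}\mathcal A_tN^{1/2}.$$

*Proof.* In $Z=L+iN^{1/2}\mathcal A_tN^{1/2}$ the spatial derivatives cancel, so $Z$ is $\nabla_{\partial_t}$ plus an endomorphism. Identify the bundles by solving the ordinary differential equation $Zu=0$ along the $t$-lines. Then $Z=\partial_t$.

We have $\int_M(Du,v)\,d\mathrm{vol}=\int\langle Lu,v\rangle_t\,dt$. So $L$, and with it $Z$, is formally skew-adjoint for $\int\langle\cdot,\cdot\rangle_t\,dt$. Let $Zu=Zv=0$, with $u,v$ compactly supported in space, and let $a(t)$ be a real test function on the interior of $I$. Then
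$$\int a'(t)\langle u,v\rangle_t\,dt=\int\langle Z(au),v\rangle_t\,dt=0.$$
Hence $\langle u,v\rangle_t$ is constant. ∎

This identification preserves chirality, and on a covering it commutes with $\Gamma$. We write $\mathcal H$ for the resulting $L^2$-space. Multiplication by $N\beta$ is an automorphism of the target spaces in both theorems, so we may replace $D$ by $L$.

We quote the classical smooth theory ([AB, Theorem 4]; see also [Bä, §5]).

**(C)** *For $\tau\in I$ and $x\in C_c^\infty(\mathcal S(M)|_{\Sigma_\tau})$ there is exactly one smooth $u$ with $Du=0$ and $u|_{\Sigma_\tau}=x$. It is supported in $J(\operatorname{supp}x)$.*

If $I$ has endpoints, one applies this in the Cauchy development of $\Sigma_\tau$ in a smooth extension of $M$.

Put $U(t,\tau)x=u(t)$. By uniqueness, $U(t,\tau)U(\tau,\sigma)=U(t,\sigma)$ on $C_c^\infty$. Since $B(t)$ is symmetric, the product of two solutions is constant in $t$. Thus
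$$\langle y,U(t,\tau)x\rangle=\langle U(\tau,t)y,x\rangle. \tag{3.1}$$

## 4 Well-posedness of the Cauchy problem

### 4.1 Energy estimate

**Lemma 4.1.** *Let $s\in\mathbb R$, and let $K\subset\Sigma$ and the interval $I'\subset I$ be compact. There is a constant $C$ with*
$$\|U(t,\tau)x\|_s\le C\|x\|_s\qquad(x\in C^\infty_K,\ t,\tau\in I').$$

*Proof.* All these $u(t)=U(t,\tau)x$ are supported in one compact set $K'$.

First let $s=2l$ with $l\in\mathbb N$, and put $T=(1+\nabla^*\nabla)^l$ for a fixed connection over $\Sigma$. On $C^\infty_{K'}$ the norms $\|Tu\|$ and $\|u\|_{2l}$ are equivalent. As $T$ has scalar principal symbol, the differential operator $[T,B(t)]$ has order at most $2l$. The symmetry of $B(t)$ gives
$$\Big|\frac d{dt}\|Tu\|^2\Big|=2\,\big|\operatorname{Re}\langle Tu,i[T,B]u\rangle\big|\le C\|Tu\|^2,$$
and Grönwall's inequality proves this case, for every $K$.

Now take a real $\chi\in C_c^\infty(\Sigma)$ equal to $1$ near $K\cup K'$. Regard $\chi U(t,\tau)\chi$ as an operator on a closed manifold containing a neighbourhood of $\operatorname{supp}\chi$. By the first case, it and its adjoint $\chi U(\tau,t)\chi$ are uniformly bounded on $H^{2l}$. It is therefore uniformly bounded on $H^{-2l}$ by duality, and on $H^s$ for $|s|\le2l$ by interpolation. ∎

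Every element of $H^s_K$ is a limit of smooth sections supported in a slightly larger compact set. So $U(t,\tau)$ extends to $H^s_c$, with the same kind of bound and the same composition law. Identity (3.1) persists for $y\in C_c^\infty$. Together with (C), it shows that $U(t,\tau)x$ is still supported in $J(\{\tau\}\times\operatorname{supp}x)$.

By approximation, $U(t,\tau)x$ is $H^s$-continuous in $t$. It is also continuous in $\tau$, because
$$U(t,\tau')x-U(t,\tau)x=U(t,\tau')\big(x-U(\tau',\tau)x\big).$$

### 4.2 The Cauchy problem for $D$

*Proof of Theorem 1.1.* Write $U(t)=U(t,t_0)$. The map $\mathrm{res}_{t_0}\oplus L$ is continuous by the definition of the topologies.

*Uniqueness.* Let $u\in C^0(I,H^s_{loc})$ satisfy $Lu=0$ and $u(t_0)=0$. The equation gives $u\in C^1(I,H^{s-1}_{loc})$. For $y\in C_c^\infty$, the pairing $\langle U(t)y,u(t)\rangle$ has derivative zero, so it vanishes. As $U(t)$ maps $C_c^\infty$ onto itself, $u=0$.

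*Existence.* For $w\in H^1(I',H^s_{K'})$ with $I'$ and $K'$ compact, we have
$$L(Uw)=Uw' \tag{4.1}$$
as distributions. This is the product rule when $w$ is a finite sum of terms $a(t)x$ with $a$ smooth and $x\in C_c^\infty$. The general case follows by approximation and Lemma 4.1.

Let $u_0$ and $f$ be data supported in $J(K)$, with $K\subset\Sigma_{t_0}$ compact. Put
$$u(t)=U(t)\Big(u_0+\int_{t_0}^tU(\tau)^{-1}f(\tau)\,d\tau\Big). \tag{4.2}$$
Then $u$ is $H^s$-continuous, $u(t_0)=u_0$, and $Lu=f$ by (4.1). Since $\tau$ lies between $t_0$ and $t$, and $J^\pm(J^\pm(K))=J^\pm(K)$, the section $u$ is supported in $J(K)$. For compact $I'\ni t_0$, Lemma 4.1 gives
$$\sup_{I'}\|u(t)\|_s\le C\Big(\|u_0\|_s+\Big(\int_{I'}\|f(\tau)\|_s^2\,d\tau\Big)^{1/2}\Big).$$
So the inverse is continuous on each step of the inductive limit, and hence continuous. Restricting to $f=0$ gives the second isomorphism. ∎

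## 5 Galois coverings and the wave evolution operator

From now on we are in the setting of Theorem 1.2. We abbreviate $\Sigma_j=\Sigma_{t_j}$, $\mathcal A_j=\mathcal A_{t_j}$ and $U(t)=U(t,t_1)$.

### 5.1 $\Gamma$-compact and $\Gamma$-Fredholm operators

Let $\mathcal W\subset\mathcal H$ be the first Sobolev space, defined by an invariant metric and connection. Bounded equivariant maps between Hilbert $\Gamma$-modules are called $\Gamma$-morphisms, and $\mathcal L_\Gamma$ denotes spaces of these. The $\Gamma$-compact operators form the norm closure of the ideal of $\Gamma$-trace class operators. We use two standard facts.

**(G1)** ([Br], [Sh, §3.10].) *A $\Gamma$-morphism is $\Gamma$-Fredholm exactly when it is invertible modulo $\Gamma$-compact operators. The index $\dim_\Gamma\ker T-\dim_\Gamma\ker T^*$ is additive under compositions and direct sums, and is unchanged by $\Gamma$-compact perturbations.*

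**(G2)** ([At, §§3–4], [Sh, §3.11].) *An invariant, formally self-adjoint, elliptic differential operator $A$ of first order on $\Sigma$ is self-adjoint with domain $\mathcal W$. Its spectral projections for bounded intervals have finite $\Gamma$-trace.*

By (G2), $f(A)$ is $\Gamma$-compact for every bounded Borel function $f$ vanishing at infinity. Consequently, every $\Gamma$-morphism $T:\mathcal H\to\mathcal W$ is $\Gamma$-compact as an operator on $\mathcal H$, since $T=(1+iA)^{-1}(1+iA)T$.

Fact (G2) applies to each $B(t)$. The map $B:I\to\mathcal L_\Gamma(\mathcal W,\mathcal H)$ is smooth in norm, because its coefficients are lifted from a compact manifold.

### 5.2 Evolution operator and boundary conditions

By (3.1), the $U(t)$ extend to a strongly continuous family of unitaries on $\mathcal H$. They commute with $\Gamma$ by uniqueness. The *wave evolution operator* is
$$Q=U(t_2):L^2(\mathcal S(M)|_{\Sigma_1})\to L^2(\mathcal S(M)|_{\Sigma_2}).$$
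Let $FE^0_\Gamma(M,D)=\{u\in C^0(I,\mathcal H):Du\in L^2(\mathcal S(M))\}$, with the graph norm.

**Lemma 5.1.** *The map $w\mapsto Uw$ is an equivariant topological isomorphism $H^1(I,\mathcal H)\to FE^0_\Gamma(M,D)$, and $U^*LU=d/dt$.*

*Proof.* By density, (4.1) holds for $w\in H^1(I,\mathcal H)$. So the map is bounded, and it is clearly injective. By the uniqueness argument of Section 4.2, every $u\in FE^0_\Gamma(M,D)$ is given by (4.2) with $t_0=t_1$, $u_0=u(t_1)$ and $f=Lu$. This provides a bounded inverse. ∎

In particular $FE^0_\Gamma(M,D)$ is a Hilbert $\Gamma$-module. Put
$$P_1=\mathbf 1_{(-\infty,0)}(\mathcal A_1),\qquad P_2=\mathbf 1_{(-\infty,0]}(\mathcal A_2).$$
The submodules $FE^0_{\Gamma,\mathrm{(a)APS}}(M,D)$ are defined by
$$\begin{aligned}
\text{APS:}&\quad u(t_1)\in\operatorname{ran}P_1,\quad u(t_2)\in\ker P_2,\\
\text{aAPS:}&\quad u(t_1)\in\ker P_1,\quad u(t_2)\in\operatorname{ran}P_2.
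\end{aligned}$$
For odd $n$ we have $\mathcal A_j=A_j\oplus(-A_j)$, so these are the conditions of [D1] for both chiralities at once.

Label $\ker P_j$ by $+$ and $\operatorname{ran}P_j$ by $-$. The four blocks of $Q$ are its *spectral entries*, as in [DV]. For example, $Q_{--}=P_2Q|_{\operatorname{ran}P_1}$ and $Q_{+-}=(1-P_2)Q|_{\operatorname{ran}P_1}$.

## 6 Fredholmness on Galois coverings

### 6.1 Preparations

Fix an even function $\phi\in C_c^\infty((-1,1))$ with $\phi(0)=1$ which is non-increasing on $[0,1)$.

The operators $Q$, $P_1$ and $P_2$ are determined by $M$ and its boundary, without reference to the splitting. To study them we may therefore change the temporal function.

**Lemma 6.1.** *There is a $\Gamma$-invariant splitting of $M$ whose lapse equals a constant $m>0$ on $\Sigma_1\cup\Sigma_2$.*

*Proof.* Let $m=\max N$ and $\psi(r)=r\phi(r)$, so that $\psi(0)=0$ and $\psi'\le1=\psi'(0)$. For $0<\varepsilon<(t_2-t_1)/2$ define the invariant function
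$$\tilde t(t,p)=t-\varepsilon\sum_{j=1}^2\psi\Big(\frac{t-t_j}\varepsilon\Big)\Big(1-\frac{N(t_j,p)}m\Big).$$
Then $\partial_t\tilde t\ge(\min N)/m$, while the spatial differential of $\tilde t$ is uniformly $O(\varepsilon)$. So $d\tilde t$ is timelike for small $\varepsilon$. On $\Sigma_j$ we have $\tilde t=t_j$ and $d\tilde t=(N/m)\,dt$.

Inextendible causal curves run from $\Sigma_1$ to $\Sigma_2$, so the level sets of $\tilde t$ are Cauchy hypersurfaces. The gradient lines of $\tilde t$ on the compact manifold $M/\Gamma$ give a splitting, which lifts to $M$. Its lapse is $|g(d\tilde t,d\tilde t)|^{-1/2}$, and this equals $m$ on the boundary. ∎

In Sections 6.1 and 6.2 we form $B$ and $U$ with this splitting. Then
$$B_j:=B(t_j)=m\mathcal A_j.$$
Extend $B$ and $U$ to the real line by
$$\begin{aligned}
B(t)&=B_1,& U(t)&=e^{i(t-t_1)B_1}&&(t\le t_1),\\
B(t)&=B_2,& U(t)&=e^{i(t-t_2)B_2}Q&&(t\ge t_2).
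\end{aligned}$$
The extended $B$ is Lipschitz and piecewise smooth in $\mathcal L_\Gamma(\mathcal W,\mathcal H)$. The same holds in $\mathcal L_\Gamma(\mathcal H,\mathcal W)$ for
$$R(t)=(1+iB(t))^{-1}.$$

For $x\in C_c^\infty$, the function $u=Ux$ lies in $C^0(\mathbb R,\mathcal W)\cap C^1(\mathbb R,\mathcal H)$ and solves $u'=iBu$. Equivalently, $u=R(u+u')$. Let $k$ be a continuous, piecewise $C^1$ family of bounded operators from $\mathcal W$ to a Hilbert space. Integration by parts gives
$$\int_a^bku\,d\tau=\big[kRu\big]_a^b+\int_a^b\big(kR-(kR)'\big)u\,d\tau. \tag{6.1}$$
Its first consequence is a Riemann–Lebesgue lemma.

**Lemma 6.2.** *If $F:\mathbb R^2\to\mathcal L_\Gamma(\mathcal H)$ is Bochner integrable, then the strong integral*
$$\iint U(t)^*F(t,\tau)U(\tau)\,d\tau\,dt$$
*is $\Gamma$-compact.*

*Proof.* The integral has norm at most $\|F\|_{L^1}$. By linearity and the density of step functions, we may assume that $F$ equals a constant $T$ on a rectangle $[c,d]\times[a,b]$ and vanishes elsewhere. The integral is then
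$$\Big(\int_c^dU(t)^*dt\Big)\,T\,\Big(\int_a^bU(\tau)\,d\tau\Big).$$
Formula (6.1) with $k=\mathrm{id}_{\mathcal W}$ gives $\|\int_a^bU(\tau)x\,d\tau\|_{\mathcal W}\le C\|x\|$. So the last factor is a $\Gamma$-morphism $\mathcal H\to\mathcal W$, and is therefore $\Gamma$-compact on $\mathcal H$. ∎

### 6.2 $\Gamma$-Fredholmness of the spectral entries of $Q$

**Proposition 6.3.** *The operator $Q^*P_2Q-P_1$ is $\Gamma$-compact.*

*Proof.* Define
$$h(\lambda)=\frac1\pi\int\phi(r)\,\frac{\sin r\lambda}r\,dr.$$
This function is odd. Its derivative $\hat\phi/\pi$ is a Schwartz function with integral $2\phi(0)=2$. Hence $h(\lambda)\to\pm1$ as $\lambda\to\pm\infty$. Thus $P_j-\frac12(1-h(B_j))$ is a bounded function of $\mathcal A_j$ vanishing at infinity, and so it is $\Gamma$-compact. It remains to show that
$$E=Q^*h(B_2)Q-h(B_1)$$
is $\Gamma$-compact.

*Step 1: the identity (1.1).* Let $x,y\in C_c^\infty$, $u=Ux$ and $v=Uy$. For $|r|\le1$, the symmetry of $B(t)$ gives
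$$\frac d{dt}\langle v(t),u(t+r)\rangle=i\big\langle v(t),(B(t+r)-B(t))u(t+r)\big\rangle.$$
The product on the left equals $\langle y,e^{irB_1}x\rangle$ for $t\le t_1-1$, and $\langle y,Q^*e^{irB_2}Qx\rangle$ for $t\ge t_2+1$. Therefore
$$\big\langle y,(Q^*e^{irB_2}Q-e^{irB_1})x\big\rangle=i\int_{\mathbb R}\big\langle v(t),(B(t+r)-B(t))u(t+r)\big\rangle\,dt.$$

This expression is $O(|r|)$, because $B$ is Lipschitz. Multiply it by the odd function $\phi(r)/(\pi ir)$ and integrate over $r$. On the left only the odd parts $i\sin(rB_j)$ contribute. They give $\langle y,Ex\rangle$ by the spectral theorem; Fubini's theorem applies since $|\sin(r\lambda)/r|\le|\lambda|$ and $x,Qx\in\mathcal W$. On the right substitute $\tau=t+r$. The result is
$$\langle y,Ex\rangle=\iint\langle v(t),k(t,\tau)u(\tau)\rangle\,d\tau\,dt,\qquad k(t,\tau)=\frac{\phi(\tau-t)}\pi\,\frac{B(\tau)-B(t)}{\tau-t}. \tag{6.2}$$

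*Step 2: the kernel.* The function $k$ is bounded in $\mathcal L_\Gamma(\mathcal W,\mathcal H)$ and supported in $[t_1-1,t_2+1]^2$. It is smooth off the four lines $t=t_j$, $\tau=t_j$. For fixed $t\ne t_1,t_2$ it is continuous and piecewise $C^1$ in $\tau$. Moreover,
$$\partial_\tau\frac{B(\tau)-B(t)}{\tau-t}=\frac{B(t)-B(\tau)-(t-\tau)B'(\tau)}{(\tau-t)^2}.$$
If neither $t_1$ nor $t_2$ lies between $t$ and $\tau$, this is uniformly bounded by Taylor's formula. If $t_j$ lies between them, the Lipschitz property bounds its norm by
$$\frac C{|\tau-t|}=\frac C{|\tau-t_j|+|t-t_j|},$$
and the right side is locally integrable on $\mathbb R^2$. Hence
$$F(t,\tau)=k(t,\tau)R(\tau)-\partial_\tau\big(k(t,\tau)R(\tau)\big)$$
is Bochner integrable with values in $\mathcal L_\Gamma(\mathcal H)$.

*Step 3: integration by parts.* Apply (6.1) to the $\tau$-integral in (6.2). There are no boundary terms, since $k$ has compact support. As $x$ and $y$ range over a dense subspace, we obtain
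$$E=\iint U(t)^*F(t,\tau)U(\tau)\,d\tau\,dt.$$
This is $\Gamma$-compact by Lemma 6.2. ∎

**Corollary 6.4.** *The entries $Q_{++}$ and $Q_{--}$ are $\Gamma$-Fredholm, and their indices add up to zero.*

*Proof.* The off-diagonal entries of $Q$ are, up to sign, blocks of the $\Gamma$-compact operator $P_2Q-QP_1$. So $Q_{++}\oplus Q_{--}$ is a $\Gamma$-compact perturbation of the unitary $Q$. Each summand therefore has its adjoint as a parametrix, and the total index is zero by (G1). ∎

### 6.3 $\Gamma$-Fredholmness of $D_{\mathrm{APS}}$ and $D_{\mathrm{aAPS}}$

*Proof of Theorem 1.2.* We return to the original splitting. By Lemma 5.1, $D_{\mathrm{APS}}$ agrees, up to $\Gamma$-isomorphisms of its domain and target, with
$$\frac d{dt}:\{w\in H^1(I,\mathcal H):w(t_1)\in\operatorname{ran}P_1,\ Qw(t_2)\in\ker P_2\}\to L^2(I,\mathcal H).$$
Split the domain into functions vanishing at both endpoints and affine functions. Split the target into functions of mean zero and constants. Then $d/dt$ respects these splittings and is an isomorphism between the first summands.

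An affine $w$ is determined by $a=w(t_1)\in\operatorname{ran}P_1$ and $b=Qw(t_2)\in\ker P_2$, and it satisfies $(t_2-t_1)Qw'=b-Qa$. As a map $\operatorname{ran}P_1\oplus\ker P_2\to\operatorname{ran}P_2\oplus\ker P_2$, the assignment $(a,b)\mapsto b-Qa$ has the matrix
$$\begin{pmatrix}-Q_{--}&0\\-Q_{+-}&1\end{pmatrix}=\begin{pmatrix}Q_{--}&0\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\-Q_{+-}&1\end{pmatrix}.$$
The last factor is invertible. By Corollary 6.4 and (G1), $D_{\mathrm{APS}}$ is $\Gamma$-Fredholm with the index of $Q_{--}$. Replacing each $P_j$ by $1-P_j$ shows that $D_{\mathrm{aAPS}}$ is $\Gamma$-Fredholm with the index of $Q_{++}$.

For odd $n$, the operators $L$, $U$ and $P_j$ preserve chirality. So Proposition 6.3 and the arguments after it apply to each chirality separately. Finally, $D_{\mathrm{(a)APS}}$ is the direct sum of $D_{+,\mathrm{(a)APS}}$ and $D_{-,\mathrm{(a)APS}}$, followed by the exchange of the two target summands. Hence the indices add. ∎

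**Remarks 6.5.**

(a) Moving the spectral cuts from $0$ to arbitrary real numbers changes $P_1$ and $P_2$ by $\Gamma$-compact operators. So the proof also covers the generalised boundary conditions of [D2, DV].

(b) The compactness of $E$ uses no Clifford algebra. It needs only a self-adjoint family $B$ with $\Gamma$-compact resolvents which is $C^2$ on $I$ in the norm of $\mathcal L_\Gamma(\mathcal W,\mathcal H)$, together with its propagator. The counterexample of [DR] shows that strong $C^1$ regularity would not suffice.
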